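# Classical Limit of Hot $\phi^4$ Theory to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare real-time correlation functions of $\phi^4$ theory in 3+1 dimensions at temperature $T=1/\beta$ with those of classical statistical field theory. At every order in $\lambda T$ we prove that the two mass counterterms of the static theory make the classical functions finite, and that these functions are the high-temperature limit of the quantum ones. No scale separating soft from hard modes is needed. With an ultraviolet cutoff proportional to $T$, the error is $O(\hbar\beta m)$ up to powers of a logarithm and of the time, for every operator ordering and for nonlinear response. This power of $\hbar\beta m$ is optimal. In the renormalized theory without cutoff, the error in the correlation functions of the field is $O((\hbar\beta m)^{1-\eta})$ for every $\eta>0$. The retarded self-energy is treated as an application.

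## 1 Introduction

Time-dependent quantities in a hot plasma, such as damping rates and the rate of baryon number violation, are hard to extract from the imaginary-time path integral. They are often computed by solving the classical field equations and averaging over initial data with the Boltzmann weight [1]. The justification is that modes with $\hbar\beta\omega\ll1$ are highly occupied. Loop integrals, however, extend over all modes, and the classical theory has ultraviolet divergences of its own [2]. One must therefore ask whether the classical correlation functions exist, and how far they are from the quantum ones.

Buchmüller and Jakovác [3] approached this question by integrating out the modes above a scale $\Lambda\ll1/(\hbar\beta)$. They argued that thermal Green functions then become averages of products of soft fields, up to terms $O(\hbar\beta\Lambda)$. The soft field obeys a nonlocal evolution equation. Keeping only the soft thermal modes causes further errors, which are $O(m/\Lambda)$ in their result for the plasmon damping rate. The two errors cannot both be smaller than $(\hbar\beta m)^{1/2}$.

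Aarts and Smit [4] showed that static counterterms suffice for the classical two-point function at two loops and the four-point function at one loop. They also matched these functions to the quantum theory. Nauta and van Weert [5] argued that the expansion parameter should be $\hbar\beta m$, with no intermediate scale. Aarts, Nauta and van Weert [6] gave an argument for renormalizability at higher loops. It counts superficial degrees of divergence and assumes how the quantum self-energy scales with $T$.

Rigorous results are known for neighbouring problems. Bringmann, Deng, Nahmod and Yue [7] constructed the classical dynamics on the three-torus nonperturbatively. Classical limits of time-dependent correlations have been proved for nonrelativistic Bose gases [8, 9]. We know of no all-orders error bound for the relativistic quantum theory in 3+1 dimensions.

Here we prove such a bound. At every order in $\lambda T$, and for every ordering of the operators,
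$$
\langle\hat\phi(x_1)\cdots\hat\phi(x_n)\rangle=\frac1Z\int\mathcal D\pi\,\mathcal D\phi\;e^{-\beta H}\,\phi(x_1)\cdots\phi(x_n)+O\big((\hbar\beta m)^{1-\eta}\big).\tag{1}
$$
On the right, $\phi(x)$ solves the local classical field equation, and the classical cutoff has been removed. The precise statements are Eqs. (25) and (31).

The proof works in position space. At short distances the commutator function is concentrated on the light cone, and the thermal correlation function is bounded by the static propagator $1/(4\pi r)$. After the time integrations, a real-time graph is therefore dominated by a static three-dimensional graph. Quantum corrections need one more line than usual to lie within a distance $\hbar\beta$ of the light cone. This happens only on a small set of configurations.

In Sect. 2 we estimate the propagators, and in Sect. 3 we treat the one divergent subgraph that depends on time. Sect. 4 establishes the classical limit. In Sect. 5 we remove the cutoff of the quantum theory, using two published results on renormalized perturbation theory. Sect. 6 deals with the retarded Green function, and Sect. 7 is a summary. A geometric estimate is proved in the appendix.

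## 2 Thermal propagators

Consider the Hamiltonian
$$
H=\int d^3x\Big(\tfrac12\pi^2+\tfrac12(\nabla\phi)^2+\tfrac12m^2\phi^2+\frac{\lambda}{4!}\phi_a^4+\tfrac12\delta m^2\phi_a^2\Big),\qquad \phi_a=\rho_a*\phi .\tag{2}
$$
Here $\rho_a(\mathbf x)=a^{-3}\rho(\mathbf x/a)$. The profile $\rho$ is real, smooth and radial, has unit integral, and is supported in the unit ball.

We divide $\phi$ and $\pi$ by $\sqrt T$ and write $H$ for $\beta H$. The coupling becomes $g=\lambda T$, and $[\phi,\pi]=i\varepsilon\delta$ with $\varepsilon=\hbar\beta$. Lengths are measured in units of $1/m$. The free propagator of $\phi_a$ is
$$
W(z,\mathbf x)=\int\frac{d^3k}{(2\pi)^3}\,\hat\rho(a\mathbf k)^2\,\frac{\varepsilon}{2\omega}\frac{\cosh\omega(\varepsilon/2-iz)}{\sinh(\varepsilon\omega/2)}\,e^{i\mathbf{kx}},\qquad\omega^2=\mathbf k^2+1 .\tag{3}
$$
The counterterm removes the tadpole and the static setting sun at zero momentum,
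$$
\delta m^2=-\frac g2W(0,\mathbf 0)+\frac{g^2}6\sigma,\qquad\sigma=\int_0^1d\theta\int d^3x\,W(-i\varepsilon\theta,\mathbf x)^3 .\tag{4}
$$
Thus $m$ includes the thermal mass. For $t\ge0$ we may add a source term $-\int d^3x\,j\phi_a$ to $H$, with $|j|,|\partial_tj|\le1$.

Let each $O_i$ be either $\phi_a$ or $\phi_a^2-W(0,\mathbf 0)$. We denote by $G$ the term of a fixed order in $g$ and $j$ in the connected function $\langle O_1(t_1,\mathbf x_1)\cdots O_n(t_n,\mathbf x_n)\rangle$, with the power of $g$ removed. The times $t_i\in[0,\bar t\,]$ may be in any order. We use the norm
$$
\|G\|=\sup_{t_i,\mathbf x_1}\int d^3x_2\cdots d^3x_n\,|G| .\tag{5}
$$
For $j=0$ it bounds the Fourier transform uniformly in the spatial momenta.

The function $G$ is a sum of connected graphs [10]. The time contour $C$ runs along the real axis from $0$ through $t_n,\dots,t_1$ back to $0$, and then down to $-i\varepsilon$. Each internal vertex carries $-(i/\varepsilon)\int_Cdz\int d^3x$. A line equals $W(z-z')$ if $z$ comes after $z'$ on $C$. The source vanishes on the vertical part.

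We shall compare two such theories, with parameters $(\varepsilon,a,\rho)$ and $(\varepsilon',a',\rho')$, where
$$
a/2\le a'\le a\le e^{-2},\qquad 0<\varepsilon,\varepsilon'\le\min(1,\kappa a),\qquad\kappa\ge1 .\tag{6}
$$
A prime marks the quantities of the second theory. Put
$$
r=|\mathbf x|,\qquad R=a+r+|t|,\qquad d=a+\big|r-|t|\big|,\qquad \ell=\ln(1/a).
$$
For functions of $(t,\mathbf x)$, the notation $X\lesssim Y$ means
$$
|X|\le C(\kappa\ell\tau)^p\,e^{-\mu(r-|t|)_+}\,Y,\qquad\tau=1+|t| .\tag{7}
$$
For numbers and norms the exponential is omitted and $\tau=1+\bar t$. The constants $C$, $p$ and $0<\mu\le\frac12$ may change from line to line. They depend on the order considered, and $C$ also depends on the profiles. By decreasing $\mu$, one sees that $X\lesssim Y$ implies $X\lesssim Y/R$ and $X\lesssim Y/d$.

We call $A(z,\mathbf x)$ a *thermal kernel* if it is radial, analytic for $-\varepsilon<\operatorname{Im}z<0$, smooth up to the boundary, polynomially bounded, and satisfies the KMS condition $A(z)=A(-z-i\varepsilon)$. Its Kubo function [11] and commutator function are
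$$
K_A(t)=\int_0^1d\theta\,A(t-i\varepsilon\theta),\qquad\Delta_A=-\partial_tK_A .\tag{8}
$$
The KMS condition shows that $K_A$ is even and that $A(t)-A(-t)=-i\varepsilon\Delta_A(t)$.

Conversely, $A(t-i\varepsilon\theta)$ is obtained from $K_A$ by the Fourier multiplier $B_\theta(\xi)=\xi e^{-\theta\xi}/(1-e^{-\xi})$, where $\xi$ is $\varepsilon$ times the frequency. The function $(B_\theta-1)/(\xi(4+\xi^2))$ is analytic and $O((1+|\xi|)^{-2})$ for $|\operatorname{Im}\xi|\le1$, uniformly in $\theta\in[0,1]$. Hence
$$
A(t-i\varepsilon\theta)=K_A(t)+\int ds\,q_\theta(s)\,\big[i\varepsilon\partial_t(4-\varepsilon^2\partial_t^2)K_A\big](t-\varepsilon s),\qquad|q_\theta(s)|\le Ce^{-|s|}.\tag{9}
$$

We say that a pair $A,A'$ has *degree* $\alpha$ if, uniformly in $\theta$,
$$
A(t-i\varepsilon\theta)\lesssim\frac1{R^\alpha},\qquad\partial_tA(t-i\varepsilon\theta)\lesssim\frac1{R^\alpha d},\qquad A(t-i\varepsilon\theta)-A'(t-i\varepsilon'\theta)\lesssim\frac a{R^\alpha d},\tag{10}
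$$
and the first two bounds also hold for $A'$. Products of thermal kernels are thermal kernels, and their degrees add. Averaging over $\theta$ shows that the Kubo functions obey (10) as well.

A shift of $t$ by $\varepsilon s$ changes $R$ and $d$ by at most a factor $1+\kappa|s|$. By (9), the bounds (10) therefore follow from
$$
K_A\lesssim\frac1{R^\alpha},\qquad\partial_t^iK_A\lesssim\frac{a^{1-i}}{R^\alpha d}\quad(1\le i\le4),\qquad K_A-K_{A'}\lesssim\frac a{R^\alpha d},\tag{11}
$$
with the first two again required in both theories. This implication remains true if $d$ is replaced by 1 throughout.

We now show that $W$ has degree one. Its Kubo function is $h_a*K_0$, where $h_a=\rho_a*\rho_a$ and $K_0$ is the Fourier transform of $\cos(\omega t)/\omega^2$. Explicitly,
$$
K_0=\frac{e^{-r}}{4\pi r}-\int_0^{|t|}dt'\,G_R(t',\mathbf x),\qquad G_R=\frac{\delta(t-r)}{4\pi r}-\Theta(t-r)\frac{J_1(\sqrt{t^2-r^2})}{4\pi\sqrt{t^2-r^2}} .\tag{12}
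$$
Outside the light cone, $K_0=e^{-r}/(4\pi r)$. Inside it, the terms $1/r$ cancel, and $K_0$ and its first derivatives are bounded by a power of $1+|t|$.

The convolution with $h_a$ averages over a ball of radius $2a$. If $d\ge5a$, this ball misses the cone, and on it $K_0\lesssim1/R$ and $\partial K_0\lesssim1/(Rd)$. Since $h_a$ and $h'_{a'}$ both have unit integral, it follows that $K_W-K_{W'}\lesssim a/(Rd)$.

If $d\le5a$, the average of $|K_0|$ over the ball is $\lesssim1/R$, and the measure $|\partial_tK_0|$ gives the ball a mass $\lesssim a^2/R$. Thus $K_W\lesssim1/R$ and $\partial K_W\lesssim1/(aR)$, which are again the required bounds.

In both cases further spatial derivatives can be put on $h_a$, at a cost $1/a$ each. Further time derivatives are converted by $\partial_t^2K_0=(\nabla^2-1)K_0$. This proves (11) with $\alpha=1$, and the corresponding bounds for derivatives of any order.

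## 3 Setting sun insertions

The first term in (4) cancels every line that returns to its own quartic vertex. The second term has to be combined with the setting sun subgraph $W^3$. We do this before taking absolute values.

Let $A\circ B$ be the convolution of two thermal kernels over space and along $C$, with measure $i\,dz/\varepsilon$. Shift the part of $C$ that precedes both end points by $-i\varepsilon$. The KMS condition and Cauchy's theorem then give
$$
(A\circ B)(z)=\frac i\varepsilon\int_0^zdy\,A(z-y)*B(y)+\frac i\varepsilon\int_z^{-i\varepsilon}dy\,A(y-z)*B(y),\tag{13}
$$
where $z$ is the difference of the end points. This is again a thermal kernel, since the substitutions $z\to-z-i\varepsilon$, $y\to-y-i\varepsilon$ exchange the two integrals.

Write $A_R=\Theta(t)\Delta_A$ and $S_A=K_A(0,\cdot)$, and let $\star$ denote convolution in space-time. Then [12]
$$
(A\circ B)_R=A_R\star B_R,\qquad S_{A\circ B}=S_A*S_B .\tag{14}
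$$
The first rule follows by subtracting (13) at $z=t$ and at $z=t-i\varepsilon$. The second follows by taking $z$ on the vertical part, where (13) is a periodic convolution.

Let $\Sigma$ be $W^3$ minus $\sigma$ times the unit of this convolution. A chain of $\nu$ setting suns and counterterms then equals $(g^2/6)^\nu W_\nu$, with $W_\nu=W\circ(\Sigma\circ W)^{\circ\nu}$. If $K_3$ is the Kubo function of $W^3$, then
$$
S_\Sigma=K_3(0,\cdot)-\sigma\delta^3,\qquad\Sigma_R=-\partial_t(\Theta K_3)+\delta(t)S_\Sigma,\qquad\int d^3x\,S_\Sigma=0 .\tag{15}
$$
This is the separation of the static divergence that was used at two loops in [4].

For measures supported at $t\ge0$, define $\|u\|_1=\int_{t\le\bar t}e^{\mu(r-t)_+}|u|$. A static measure is regarded as concentrated at $t=0$. This norm is submultiplicative, and for small $\mu$ a bound $X\lesssim1$ survives convolution with a measure of norm $\lesssim1$.

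Since $W^3$ has degree three, and the integrals of $R^{-3}d^{-1}$ over space-time and of $(a+r)^{-3}$ over space give only logarithms,
$$
\|\Sigma_R\|_1\lesssim1,\qquad\|S_\Sigma\|_1\lesssim1,\qquad\|\Theta(K_3-K_3')\|_1\lesssim a,\qquad\|r\,(S_\Sigma-S_\Sigma')\|_1\lesssim a .
$$
A static measure $u$ with zero integral is the divergence of a vector measure of norm at most $\|ru\|_1$. This follows by integrating $\delta_{\mathbf y}-\delta_{\mathbf 0}=-\nabla\cdot\big(\mathbf y\int_0^1ds\,\delta_{s\mathbf y}\big)$ against $u$. It applies to $S_\Sigma-S'_\Sigma$ and to $h_a-h'_{a'}$.

The measures $h_a$, $h_a*S_\Sigma$ and $h_a*\Sigma_R$ thus have two properties, which are all that we use below. Their norms are $\lesssim1$. Their differences between the two theories are sums of first derivatives of measures of norm $\lesssim a$.

Let $Y=e^{-r}/(4\pi r)$. Differentiation with respect to the mass gives $Y*Y=e^{-r}/(8\pi)$ and $P\equiv G_R\star G_R=\Theta(t-r)J_0(\sqrt{t^2-r^2})/(8\pi)$. For $\nu\ge1$, Eq. (14) yields
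$$
\begin{aligned}
S_{W_\nu}&=h_a*\frac{e^{-r}}{8\pi}*Y^{*(\nu-1)}*(h_a*S_\Sigma)^{*\nu},\\
(W_\nu)_R&=h_a*P\star G_R^{\star(\nu-1)}\star(h_a*\Sigma_R)^{\star\nu}.
\end{aligned}\tag{16}
$$
For $t\ge0$ we have $K_{W_\nu}=S_{W_\nu}-\int_0^t(W_\nu)_R$. The functions $e^{-r}$ and $\int_0^tP$, together with their first derivatives, are $\lesssim1$. The remaining factors are measures of norm $\lesssim1$, so $K_{W_\nu}\lesssim1$.

To compare the two theories, change one factor at a time and move the resulting derivative onto $e^{-r}$ or $\int_0^tP$. This gives $K_{W_\nu}-K_{W'_\nu}\lesssim a$.

Finally, $h_a*\partial_t^iP\lesssim a^{-i}$ for $0\le i\le3$. For $i=1$ this holds because $\partial_tP$ is $\delta(t-r)/(8\pi)$ plus a term $\lesssim1$. For $i=2,3$ it follows from $\partial_t^2P=(\nabla^2-1)P+G_R$ and the bounds of Sect. 2. No terms $\delta(t)$ arise, since each Fourier mode of $P$ is $O(t^3)$.

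We have verified (11) with $\alpha=0$ and with $d$ replaced by 1. Therefore, throughout the strip,
$$
W_\nu\lesssim1,\qquad\partial_tW_\nu\lesssim1,\qquad W_\nu-W_\nu'\lesssim a\qquad(\nu\ge1).\tag{17}
$$
In particular these lines have degree zero. A closed loop $W_\nu(0,\mathbf 0)$ is a constant $\lesssim1$, which changes by $\lesssim a$. For $\nu=1$ this is the diagrammatic counterpart of the "1533 cancellation" of [7].

## 4 Classical limit

In each graph, collect the setting suns formed by three bare lines, and the counterterms, into lines $W_\nu$. Remove the closed loops, which are constant factors. Then multiply parallel lines into a single edge.

The result is a connected graph $\Gamma$ with no loops or multiple edges. Each edge $e$ carries a thermal kernel $A_e$, whose degree $\alpha_e\le2$ is the number of bare lines in it. For a set $U$ of vertices, let $\alpha(U)$ be the sum of $\alpha_e$ over the edges inside $U$. Then
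$$
\alpha(U)\le3|U|-4\qquad\text{for }|U|\ge2 .\tag{18}
$$
For $|U|=2$ this is $\alpha_e\le2$. For $|U|\ge3$ it follows from $\alpha(U)\le2|U|-1$. The latter holds because the graph is connected and has an external vertex with fewer than four legs.

The static graph that will dominate $\Gamma$ has the integrand
$$
w=\prod_er_e^{-\alpha_e}e^{-\mu r_e/\tau}.
$$
Here we use $e^{-\mu(r-\bar t)_+}\le e^\mu e^{-\mu r/\tau}$. Let $\gamma$ be a self-avoiding path with at least one edge, or a cycle with at least three edges, and put
$$
S=c+\sum_{e\in\gamma}\pm r_e .\tag{19}
$$
In the appendix we prove that, uniformly in the real constant $c$,
$$
\int dx\,\frac w{a+|S|}\lesssim1,\tag{20}
$$
where $dx$ denotes integration over all relative positions. It follows that $\int dx\,w\lesssim1$ as well.

We call an internal vertex *dynamic* if it lies on the real part of $C$, and *static* if it lies on the vertical part. A static vertex has $z=-i\varepsilon\theta$, real time zero, and measure $-d\theta$. An edge with a static end does not depend on the real branch occupied by its other end.

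An edge between two points of the real part equals
$$
\tfrac12\big(A_e(t-t')+A_e(t'-t)\big)-\frac{i\varepsilon}2\operatorname{sgn}_C(z,z')\,\Delta_e(t-t').\tag{21}
$$
Expand the product of these edges, and let $\mathcal D$ be the set of edges that carry the second term.

A term vanishes unless $\mathcal D$ connects every dynamic vertex to an external one. This is the largest time argument [13]. Suppose that a component of $\mathcal D$, possibly a single dynamic vertex, contains no external vertex. Fix the real times, and let $v$ be the latest vertex of this component. The contour crosses the level $t_v$ in consecutive pairs, once upward and once downward. No other vertex of the component lies between the two crossings of a pair. Moving $v$ from one to the other preserves all factors $\operatorname{sgn}_C$ and reverses $dz$, so the two contributions cancel.

In every surviving term we can therefore choose a forest $\mathcal T\subset\mathcal D$ that joins each dynamic vertex to exactly one external vertex, its root. The forest has one edge per dynamic vertex, so its factors $\varepsilon$ cancel the factors $1/\varepsilon$ of the vertices. We use the time differences $s_e$ along $\mathcal T$ as integration variables.

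The corrections will be bounded in terms of
$$
J_f=\int dx\;w\int_{|s_e|\le\bar t}\;\prod_{e\in\mathcal T}\frac{ds_e}{d_e}\;\frac1{d_f}\;\lesssim1,\qquad f\notin\mathcal T .\tag{22}
$$
To prove (22), use $1/d\le\sum_\pm(a+|t\pm r|)^{-1}$ on each edge, together with
$$
\int_{|s|\le\bar t}\frac{ds}{(a+|s-u|)(a+|s-u'|)}\lesssim\frac1{a+|u-u'|}.
$$
The time difference along $f$ is a constant plus a signed sum of some of the $s_e$. Integrating over these gives terms $(a+|S|)^{-1}$ with $S$ of the form (19). The other $s_e$ give logarithms.

If the ends of $f$ lie in the same tree, then $\gamma$ is a cycle. It has at least three edges because $\Gamma$ has no multiple edges. Otherwise $\gamma$ is a path that joins two roots through $f$, where a static vertex counts as its own root. In both cases (20) applies.

Suppose first that $\mathcal D\ne\mathcal T$, and choose $f\in\mathcal D\setminus\mathcal T$. This edge contributes $\varepsilon\Delta_f\lesssim aR_f^{-\alpha_f}/d_f$. Any further edge of $\mathcal D\setminus\mathcal T$ contributes $\lesssim R^{-\alpha}$. The whole term is $\lesssim aJ_f\lesssim a$, in each of the two theories.

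Suppose next that $\mathcal D=\mathcal T$. For a leaf at $z$ whose parent is at $z_0$, and any function $\Psi$ of the real time, integration over the real part of $C$ gives
$$
-\frac12\int dz\,\operatorname{sgn}_C(z_0,z)\,\Delta_e(t_0-t)\Psi(t)=-\int_0^{t_0}dt\,\Delta_e(t_0-t)\Psi(t).
$$
Working from the leaves to the roots, we obtain
$$
\pm\int dx\int\prod d\theta\int_0^\infty\prod_{e\in\mathcal T}ds_e\,\Delta_e(s_e)\;\prod_v\Theta(t_v)\prod_{f\notin\mathcal T}A_f .\tag{23}
$$
Here $t_v$ is the time of the root minus the sum of the $s_e$ on the path to $v$. The factors $A_f$ are evaluated at the appropriate complex times, or symmetrized as in (21). Factors $j$ are understood. This expression no longer depends on the ordering of the operators.

We subtract (23) in the two theories and change one factor at a time. A change in a closed loop gives $\lesssim a$ by (17). A change in $A_f$ gives $\lesssim aJ_f$ by (10).

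For a change in an edge $e\in\mathcal T$, write $\Delta_e-\Delta_e'=-\partial_s(K_e-K'_e)$ and integrate by parts in $s_e$. The edge then contributes $\lesssim aR_e^{-\alpha_e}/d_e$. There are four kinds of terms.

1. The derivative acts on some $A_f$. This gives $\lesssim aJ_f$.
2. The derivative acts on a source. This gives $\lesssim a\int dx\,w$.
3. The boundary term at $s_e=0$ has $d_e=a+r_e$. It is $\lesssim a$ by (20) with $S=r_e$.
4. The upper boundary term sets $t_v=0$ for a descendant $v$ of $e$. The time integrations give $(a+|S|)^{-1}$, where $S$ is the time of the root minus the length of the path to $v$. This term is also $\lesssim a$ by (20).

All estimates were made at fixed external positions before integrating over them. Hence, under the conditions (6),
$$
\|G-G'\|\lesssim a .\tag{24}
$$

It remains to identify the limit. At fixed $a$, the propagator $W$ tends to $K_W$ as $\varepsilon\to0$, and all lines are bounded and decay exponentially in space. Apply the expansion (21) to the individual lines of the original graphs. Terms with more commutator lines than dynamic vertices are $O(\varepsilon)$. The others tend to forests of retarded lines $h_a*G_R$, completed by lines $K_W$ and static vertices.

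These are the Feynman rules of the classical theory [4]. The forests come from iterating the field equation, the lines $K_W$ from the Gaussian average over initial data, and the static vertices from the Boltzmann weight. Thus (24) extends to the classical theory, $\varepsilon=0$ or $\varepsilon'=0$.

Apply (24) to the classical theories with cutoff lengths $a,a/2,a/4,\dots$. The differences are summable, so these theories converge to a function $G_{\rm cl}$. By (24) it does not depend on $\rho$. One more application of (24) compares the quantum and classical theories at the same $a$.

We have proved our main estimate. *For every order in $g$ and $j$ there are constants $C$ and $p$ such that*
$$
\boxed{\;\|G-G_{\rm cl}\|\le C\,a\,\big[\kappa\,(1+\bar t\,)\ln(1/a)\big]^p\;}\tag{25}
$$
*whenever $a\le e^{-2}$, $\kappa\ge1$ and $0\le\varepsilon\le\min(1,\kappa a)$. The function $G_{\rm cl}$ is the corresponding term of the renormalized classical theory. It is independent of $\rho$ and of the operator ordering, and $p$ is independent of $\rho$.*

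For $\varepsilon=0$, this proves that the counterterms (4) renormalize the classical theory to all orders.

For $a=\varepsilon/\kappa$ the cutoff is $\kappa T/\hbar$. With large $\kappa$, the hard thermal modes are then present and fully quantum mechanical. The error is $\hbar\beta m$ times a power of its logarithm. No higher power of $\hbar\beta m$ is possible, because the two orderings of the free two-point function at zero momentum differ by $-i\varepsilon\sin t$.

A classical theory with cutoff $\Lambda$ therefore approximates the quantum theory with error $O(\hbar\beta m+m/\Lambda)$, up to logarithms. There is no term $\hbar\beta\Lambda$, in agreement with the expectation of [5].

## 5 Removal of the ultraviolet cutoff

We now turn to the renormalized theory, for $j=0$ and correlation functions of $\phi$. We show that it is equivalent to the theory (2), up to small corrections. For the moment we set $\hbar=\beta=1$. The mass is then $\varepsilon$, and the coupling is $\lambda=\varepsilon g$.

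The interaction density is
$$
\mathcal H_I=\frac\lambda{4!}:\!\phi^4\!:+\frac{\lambda^2c}2:\!\phi^2\!:,
$$
with Wick ordering in the free thermal state. The finite constant $c$ is fixed by requiring that the $O(\lambda^2)$ term of the equal-time two-point function vanish at zero momentum. The classical theory satisfies the same condition, by (4).

We use two published results. The first is due to Fredenhagen and Lindner [14]. Let $\chi(t)$ be smooth, with $\chi=0$ for $t\le-2$ and $\chi=1$ for $t\ge-1$. Let $[A]_\chi$ be the renormalized retarded interacting field for the interaction $\chi\mathcal H_I$. The interacting time evolution is generated by $H_0+V_\chi$, where
$$
V_\chi=\int d^4x\,\dot\chi(t)\,[\mathcal H_I(x)]_\chi .\tag{26}
$$
The real- and imaginary-time expansion in $V_\chi$ has an infinite-volume limit and defines a thermal state. Its correlation functions are thus given by contour graphs with vertices $V_\chi$.

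As observables we take $\Phi(\mathbf k)=\int d^4x\,\zeta(t)e^{-i\mathbf{kx}}[\phi(x)]_\chi$ and their time translates. The function $\zeta$ is smooth and even, has unit integral, and is supported in $|t|<\frac12$. The field is thereby averaged over a time $\beta$.

The second result is due to Dütsch and Fredenhagen [15]. Retarded products can be renormalized so that their Wick coefficients are Poincaré invariant distributions, supported in the past light cone, which depend smoothly on the mass down to zero. The Wick ordering there refers to a Hadamard function. It differs from the vacuum two-point function by $\varepsilon^2\ln\varepsilon$ times an entire function of $\varepsilon^2x^2$, if the renormalization scale is $T$.

The thermal two-point function differs from this Hadamard function by a smooth function whose derivatives are locally bounded uniformly in $0<\varepsilon\le1$. Hence the thermal Wick coefficients of $V_\chi$ and $\Phi$ are distributions of uniformly bounded order and size. They have bounded support in the relative coordinates.

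**Inserting a cutoff.** Each coefficient is a translation-invariant distribution multiplied by factors $\chi$, $\dot\chi$ and $\zeta$. A common time translation acts only on these factors. Integration by parts therefore bounds its Fourier transform by
$$
C_L\,\big(1+\max_i|k_i|\big)^{s}\,(1+|\Omega|)^{-L}\qquad\text{for every }L,\tag{27}
$$
where the $k_i$ are the four-momenta of the legs, $\Omega$ is their total frequency, and $s$ is independent of $L$.

This makes every graph rapidly convergent, by a variant of the argument in [14]. Close $C$ into a circle. Each frequency component of a line carries a positive energy $\omega$ forward along this circle, from one vertex to another. Its weight is at most $\varepsilon^{-2}e^{-\omega\theta}$, where $\theta$ is the imaginary length traversed.

The total energy flux $\mathcal E$ changes by $\Omega_v$ at the vertex $v$. The product of the exponentials is at most $e^{-\min\mathcal E}$, and every $\omega$ is at most $\min\mathcal E+\sum_v|\Omega_v|$. By (27), the integrand decays faster than any power of the largest momentum.

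Now put $\kappa=\varepsilon^{-\delta}$ with a small $\delta>0$, and choose $\rho$ with $\hat\rho=1+O(|\mathbf k|^L)$. Replace $\phi$ in all Wick monomials by the field smeared over the length $1/\kappa$, which we again call $\phi_a$. This multiplies each line by $\hat\rho(\mathbf k/\kappa)^2$.

A graph then changes by at most $C_L\kappa^{-L}(\tau/\varepsilon)^{p}$. The last factor accounts for the thermal weights, the length of the contour and the change of units, and $p$ does not depend on $L$. For large $L$ the change is at most $C\varepsilon\tau^p$.

**A change of basis.** Use the free evolution to express all fields at time zero. A compactly supported distribution of finite order is a finite sum of derivatives of measures. Each order of $V_\chi$ is therefore a finite sum of *quasi-local* terms
$$
\lambda^N\int d^3x\int\mathfrak m(d\mathbf y_1\cdots d\mathbf y_E):\!D_1(\mathbf x+\mathbf y_1)\cdots D_E(\mathbf x+\mathbf y_E)\!:.\tag{28}
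$$
Each $D_i$ is a spatial derivative of $\phi_a$ or $\pi_a$, possibly of order zero. The measure $\mathfrak m$ has bounded support, and its norm is at most a power of $\kappa$. The same holds for $\Phi(\mathbf k)$, with a factor $e^{-i\mathbf{kx}}$.

This class is closed under commutators, including those with $H_0$. The reason is that the free commutator has bounded support, and that derivatives of the smeared propagator are bounded by powers of $\kappa$.

Let $V_a=\int d^3x:\!\phi_a^4\!:/4!$ and $X=\int_{-2}^0dt\,\chi(t)V_a(t)$, where $V_a(t)$ evolves freely. Then
$$
i[H_0,X]=V_a-\int dt\,\dot\chi(t)V_a(t).
$$
Conjugation by $e^{i\lambda X}$ thus replaces the first-order term of $V_\chi$ by $\lambda V_a$.

By rotation invariance, the quadratic part of the new Hamiltonian at order $\lambda^2$ is
$$
\tfrac12\int_{\mathbf k}\hat\rho^2\big(A|\phi|^2+B|\pi|^2+2B'\operatorname{Re}\phi\bar\pi\big).
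$$
A second conjugation, by $e^{i\lambda^2Z}$ with $Z=-\frac12\int_{\mathbf k}\hat\rho^2(B'|\phi|^2+B\operatorname{Re}\phi\bar\pi)$, reduces it to $\frac12\int_{\mathbf k}\hat\rho^2(A+\omega^2B)|\phi|^2$.

We apply both conjugations to the observables as well. They leave the correlation functions unchanged. In a periodic box this is the cyclicity of the trace, and the box can be removed order by order since the lines decay exponentially.

Write $A+\omega^2B=\sigma/6+\hat u(\mathbf k)$. The constant $c$ enters the left side additively, with coefficient $\int dt\,\dot\chi=1$. We first take the value $c=c_0\lesssim1$ for which $\hat u(\mathbf 0)=0$.

Return now to units $m=1$, in which $a=\varepsilon/\kappa$. The measure $h_a*u$ has norm $\lesssim1$, zero integral, and support of size $\varepsilon$. It is therefore the divergence of a measure of norm $\lesssim a$. Including $u$ in $\Sigma$ preserves the two properties used in Sect. 3, so (25) remains valid with this term present.

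At order zero, the observable is $(1+O(\varepsilon^2))\phi_a(\mathbf k)$ for bounded $\mathbf k$. What remains is to bound the graphs that contain the other terms of the form (28).

**The remaining vertices.** In units $m=1$, a vertex $v$ of order $N_v$ with $E_v$ legs carries the factor $g^{N_v}\varepsilon^{n_v}$, where
$$
n_v=N_v+\tfrac12E_v-3\quad\text{(Hamiltonian)},\qquad n_v=N_v+\tfrac12(E_v-1)\quad\text{(observable)}.\tag{29}
$$
The vertices already treated have $n_v=0$. All others have $n_v\ge1$, and we call them *new*. A new Hamiltonian vertex has $N_v\ge2$, and a new observable has $N_v\ge1$.

Every derivative on a leg, including the time derivative in $\pi_a$, comes with a factor $\varepsilon$. By Sect. 2, each line is then $\lesssim1/R$, and its commutator part is $\lesssim\varepsilon/(Rd)$. Shifts of size $\varepsilon$ cost only powers of $\kappa$.

Apply the forest expansion to the individual lines and integrate over the times. The graph is bounded by
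$$
\lesssim a^{\sum_vn_v}\int dx\prod_{\rm lines}\frac{e^{-\mu r_e/\tau}}{a+r_e}.\tag{30}
$$

We estimate (30) in the dyadic sectors of the appendix, treating all distances below $a$ as one shell. At each dyadic scale between $a$ and 1, the tree edges shorter than that scale partition the vertices into clusters $U$. That scale contributes the factor $2^{-\sum_U\mathcal M(U)}$, where
$$
\mathcal M(U)=3(|U|-1)-\alpha(U)+\sum_{v\in U}n_v
$$
and $\alpha(U)$ now counts the lines inside $U$. There are three cases.

- If $U=\{v\}$, then $\mathcal M(U)=n_v$.
- If $U$ contains only Hamiltonian vertices, at least two lines leave it, since all $E_v$ are even. Hence $\mathcal M(U)\ge\sum_{v\in U}N_v-2$.
- If $U$ contains $n_U\ge1$ observables, then $\mathcal M(U)\ge\sum_{v\in U}N_v+\frac52n_U-3$.

In each case $\mathcal M(U)\ge0$, and $\mathcal M(U)\ge1$ if $U$ contains a new vertex. A graph with a new vertex thus gains a factor $\frac12$ at every scale. The sum over sectors and the distances above 1 give only powers of $\ell$ and $\tau$. Such a graph is therefore $\lesssim a$.

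Finally we restore the prescribed value of $c$. The $O(g^2)$ term of the equal-time two-point function at zero momentum is affine in $c$. By the construction above, its slope is $-1+o(1)$, coming from the graph $-W\circ W$. At $c=c_0$ its value is $\lesssim a$, because the classical value is zero. Thus $c-c_0\lesssim a$. The difference is one more quadratic vertex with $n_v=1$, and the preceding estimate covers it.

All powers of $\kappa$ in the bounds $\lesssim a$ depend only on the order, and not on $\delta$ or $L$. Choosing $\delta$ small, we obtain the result for the renormalized theory. *For every order in $g$, every $\eta>0$, and bounded external momenta, the connected correlation functions of $\Phi$ satisfy*
$$
\boxed{\;\big|G_{\rm ren}(t_i,\mathbf k_i)-G_{\rm cl}(t_i,\mathbf k_i)\big|\le C\,\varepsilon^{1-\eta}(1+\bar t\,)^p\;}\tag{31}
$$
*for small $\varepsilon=\hbar\beta m$ and for every operator ordering.* The delta function of momentum conservation has been removed on both sides. Full correlation functions are sums of products of connected ones, so this proves (1).

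## 6 Retarded Green function

In [3, 4] the classical limit was tested on the two-loop self-energy. Eq. (25) extends this comparison to all orders.

Take $n=1$, $O_1=\phi_a$ and $j=e^{i\mathbf{kx}}$ for $t\ge0$. To first order in $j$, the mean field is $e^{i\mathbf{kx}}\int_0^tds\,D_R(s,\mathbf k)$, where $D_R$ is the retarded Green function. The bound (25) grows only polynomially in time, so it can be Laplace transformed. At every order in $g$, and uniformly in $\mathbf k$,
$$
\big|D_R(\omega,\mathbf k)-D_R^{\rm cl}(\omega,\mathbf k)\big|\le C\,a\,(\kappa\ell)^p\,|\omega|\Big(1+\frac1{\operatorname{Im}\omega}\Big)^{p+1},\qquad\operatorname{Im}\omega>0 .\tag{32}
$$

Each order of the self-energy $\Pi$ is a polynomial in the coefficients of $D_R$ and in the inverse free propagator. It therefore converges at the same rate, uniformly for bounded $\mathbf k$ and for $\omega$ in compact subsets of the upper half plane.

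At two loops, (15) gives the limit as an absolutely convergent integral,
$$
\Pi^{(2)}_{\rm cl}(\omega,\mathbf k)=-\frac{g^2}6\int d^3x\Big[(e^{-i\mathbf{kx}}-1)K_0(0,\mathbf x)^3+i\omega\,e^{-i\mathbf{kx}}\int_0^\infty dt\,e^{i\omega t}K_0(t,\mathbf x)^3\Big].\tag{33}
$$
This is the position-space form of the result of [4], whose imaginary part on the mass shell gives the known damping rate $\lambda^2T^2/(1536\pi m)$. The bound (32) is not uniform as $\operatorname{Im}\omega\to0$, and we make no claim about on-shell values at higher orders.

## 7 Summary

At every order in $\lambda T$, hot $\phi^4$ theory in 3+1 dimensions has a classical limit. The limit obeys the local field equation and needs only the two static mass counterterms. No scale separating soft and hard modes enters.

With a cutoff proportional to $T$, the error is $O(\hbar\beta m)$ up to logarithms. This includes out-of-time-order correlators, insertions of $\phi^2$ and nonlinear response. For correlation functions of the field in the renormalized theory, the error is $O((\hbar\beta m)^{1-\eta})$.

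These are statements about the coefficients of the perturbation series. The constants depend on the order, and the bounds grow polynomially in time. We have not shown that the quantum theory converges nonperturbatively to the flow constructed in [7], nor that the approximation is uniform in time. The argument also relies on the power counting (18), which fails for the derivative couplings of gauge theories.

## Appendix

We prove (20). Let $\Gamma$ have $V$ vertices. Rescaling all positions by $\tau$ costs a power of $\tau$, so we may take $\tau=1$. We show that, uniformly in $c$,
$$
\int dx\;w\,|S|^{\eta-1}\le C\eta^{-V-1},\qquad0<\eta\le\tfrac12 .\tag{34}
$$
Since $(a+|S|)^{-1}\le a^{-\eta}|S|^{\eta-1}$, the choice $\eta=1/\ell$ then gives (20).

**Moving one vertex.** Let $\mathbf x$ be an end point of $\gamma$ if $\gamma$ is a path, and any vertex of $\gamma$ if it is a cycle. Fix all other vertices. Let $\varrho$ be the smaller of 1 and the distance from $\mathbf x$ to the nearest of them.

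For a path, put $b=\varrho$ and $\upsilon=1$. Here $|\nabla_{\mathbf x}S|=\upsilon$.

For a cycle, let $\mathbf y_1,\mathbf y_2$ be the two neighbours of $\mathbf x$ on it. Put $r_i=|\mathbf x-\mathbf y_i|$ and $D=|\mathbf y_1-\mathbf y_2|$. Let $h$ be the distance from $\mathbf x$ to the line through $\mathbf y_1$ and $\mathbf y_2$. Put $b=\min(\varrho,h)$ and $\upsilon=hD/(r_1r_2)$, which is the sine of the angle at $\mathbf x$. The gradient of $S$ is a sum or difference of two unit vectors enclosing this angle, so $|\nabla_{\mathbf x}S|\ge\upsilon$.

Decompose the set $b>0$ into Whitney cubes $Q$ whose side is a small multiple of $b$. On each cube, $w$, $b$ and $\upsilon$ vary by bounded factors.

The level sets of $S$ are spheres, ellipsoids, planes or single sheets of two-sheeted hyperboloids. They bound convex sets, so their area inside $Q$ is at most the surface area of $Q$. By the coarea formula, $|S|\le s$ holds on at most a fraction $Cs/(b\upsilon)$ of $Q$. Hence $\int_Q|S|^{\eta-1}\le C\eta^{-1}|Q|(b\upsilon)^{\eta-1}$. Summing over the cubes,
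$$
\int dx\;w\,|S|^{\eta-1}\le\frac C\eta\int dx\;w\,(b\upsilon)^{\eta-1}.\tag{35}
$$

For a cycle, let $r_*$ be the longest side of the triangle $\mathbf x\mathbf y_1\mathbf y_2$, and let $\psi$ be its largest angle. The law of sines gives $\upsilon=D\sin\psi/r_*$ and $h=r_1r_2\sin\psi/r_*\ge\frac12\varrho\sin\psi$. Since $r_*\le r_1+D$,
$$
\frac1{b\upsilon}\le\frac2{\sin^2\psi}\Big(1+\frac{r_1}D\Big)\Big(1+\sum_{\mathbf y\ne\mathbf x}\frac1{|\mathbf x-\mathbf y|}\Big).\tag{36}
$$
For a path, the last factor alone is a bound.

Insert (36) in (35). The integrand is bounded by finitely many terms
$$
(\sin\psi)^{2\eta-2}\prod_{u<v}r_{uv}^{-\tilde\alpha_{uv}}\prod_ee^{-\mu r_e},
$$
where the angular factor is absent for a path. Compared with $\alpha$, the exponent $\tilde\alpha$ may be raised by $1-\eta$ on one pair $\mathbf x\mathbf y$. It may also be raised by $1-\eta$ on $\mathbf y_1\mathbf y_2$, but then it is lowered by the same amount on $\mathbf x\mathbf y_1$.

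A set containing both raised pairs also contains the lowered one. By (18), therefore,
$$
\tilde\alpha(U)\le3(|U|-1)-\eta\qquad\text{for }|U|\ge2 .\tag{37}
$$

**Power counting.** We use the sectors of Weinberg and Hepp [16]. Divide configuration space according to the minimal spanning tree of the $V$ points and the ordering of its edge lengths. For a cycle, divide it further according to which side of the triangle is shortest.

Use the edge vectors $\boldsymbol\xi_i$ of this tree as coordinates, with $2^{k_i}\le|\boldsymbol\xi_i|<2^{k_i+1}$ and $k_1\le\dots\le k_{V-1}$. Every distance $r_{uv}$ is comparable to the longest tree edge on the path from $u$ to $v$.

The product of powers is thus at most $C\prod_i2^{-b_ik_i}$, where $b_i$ is the sum of $\tilde\alpha_{uv}$ over the pairs whose longest edge is $i$. Since $\Gamma$ is connected, the exponentials are at most $\exp(-\mu2^{k_{V-1}})$.

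To integrate the angular factor, let $uv$ be the shortest side of the triangle, and let $\boldsymbol\xi_i$ be the longest tree edge between $u$ and $v$. Varying $\boldsymbol\xi_i$ alone translates one part of the tree relative to the other. The third corner lies in the same part as one of the two, say $v$.

Thus $u$ moves relative to the fixed line through the other two corners. If $h'$ is its distance from that line, then $\sin\psi\ge h'/r_{uv}$, because the largest angle has the largest sine. Hence the integral of $(\sin\psi)^{2\eta-2}$ over $\boldsymbol\xi_i$ is at most $C\eta^{-1}2^{3k_i}$.

The sector therefore contributes at most
$$
\frac C\eta\sum_{k_1\le\dots\le k_{V-1}}\exp\big(-\mu2^{k_{V-1}}\big)\prod_i2^{(3-b_i)k_i}.
$$
Each partial sum $\sum_{i\le n}(3-b_i)$ equals the sum of $3(|U|-1)-\tilde\alpha(U)$ over the components $U$ formed by the first $n$ tree edges. By (37) it is at least $\eta$. Summing over $k_1,k_2,\dots$ in turn gives $V-1$ factors $C/\eta$. Together with (35), this proves (34).
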